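\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\G}{\mathbb G}
\newcommand{\cD}{\overline{\mathbb D}}
\newcommand{\cY}{\overline{\mathbb Y}}
\newcommand{\hY}{\widehat{\mathbb Y}}
\newcommand{\W}{\mathscr W}
\newcommand{\Lone}{\mathscr L^1}
\newcommand{\PP}{\mathscr P}
\newcommand{\dd}{\,\mathrm d}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[Hopf-harmonics and the internal metric]{Monotone Hopf-Harmonics\\ and the Internal Metric}
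\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iwaniec and Onninen asked whether every monotone map between the boundaries of two Jordan domains has a unique monotone Hopf-harmonic extension. They proved this for homeomorphic data of finite energy when the target is Lipschitz and somewhere convex. We show that the answer is affirmative if and only if the target has finite internal diameter. No assumption is made on the energy of the data or of the solution. Among mappings of finite energy, uniqueness holds for every Jordan target. The proofs rest on an identification of monotone Hopf-harmonics with harmonic maps into the internal completion of the target, which is a CAT(0) space.
\end{abstract}

\maketitle

\section{Introduction}

As in \cite{IO}, the letters $\X$ and $\Y$ always stand for bounded Jordan domains in $\C$. A continuous map is \emph{monotone} if its fibers are connected. By a \emph{boundary map} we mean a continuous monotone surjection $g\colon\partial\X\to\partial\Y$ of degree one. Boundary homeomorphisms are thus understood to preserve orientation.

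If $\Y$ is convex, the Rad\'o--Kneser--Choquet theorem says that the harmonic extension of $g$ is a diffeomorphism of $\X$ onto $\Y$, see \cite{Du}. For other targets this extension may fold and leave $\cY$. Iwaniec and Onninen \cite{IO} proposed to replace the Laplace equation by the inner-variational equation of the Dirichlet energy $\int\abs{Dh}^2$, the \emph{Hopf--Laplace equation}
\begin{equation}\label{eq:HL}
\frac{\partial}{\partial\bar z}\big(h_z\overline{h_{\bar z}}\big)=0,
\end{equation}
and to keep monotonicity as the substitute for injectivity.

\begin{definition}
A \emph{monotone Hopf-harmonic} is a continuous monotone surjection $h\colon\overline\X\to\cY$ of class $\W^{1,2}_{\rm loc}(\X,\C)$ that solves \eqref{eq:HL}.
\end{definition}

Their main result is the following. A domain $\Y$ is called \emph{somewhere convex} if some disk centered on $\partial\Y$ meets $\cY$ in a convex set.

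\begin{theorem}[{\cite[Theorems 1.5 and 1.8]{IO}}]\label{thm:IO}
Let $\Y$ be Lipschitz and let $g$ be the boundary restriction of a homeomorphism $\overline\X\to\cY$ of class $\W^{1,2}$. Then $g$ has a monotone Hopf-harmonic extension of finite energy. If $\Y$ is somewhere convex, there is only one such extension.
\end{theorem}

They also raised the general problem \cite[Question 1.4]{IO}, which we consider under the standing assumption that the domains are Jordan.

\begin{question}\label{qu:IO}
Does every boundary map have exactly one monotone Hopf-harmonic extension?
\end{question}

Koski and Onninen \cite[Section 7]{KO} later constructed monotone minimizers for certain data of finite energy when $\partial\Y$ is rectifiable. In the Lipschitz, finite energy setting of Theorem~\ref{thm:IO}, Kangasniemi, Koski and Onninen \cite{KKO} proved that a solution of \eqref{eq:HL} is monotone exactly when its Jacobian is nonnegative. We know of no earlier uniqueness theorem that dispenses with somewhere convexity, and of no result for general data of infinite energy onto nonconvex targets.

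The answer to Question~\ref{qu:IO} depends on a single quantity. For $w,w'\in\cY$ let $d(w,w')\in[0,\infty]$ be the infimum of the lengths of paths in $\cY$ from $w$ to $w'$. The \emph{internal diameter} of $\Y$ is the supremum of $d$ on $\Y\times\Y$.

\begin{theorem}\label{thm:main}
For Jordan domains $\X$ and $\Y$ the following are equivalent.
\begin{enumerate}[\rm(a)]
\item The internal diameter of $\Y$ is finite.
\item Every boundary map has exactly one monotone Hopf-harmonic extension.
\item Every boundary homeomorphism has at most one monotone Hopf-harmonic extension.
\end{enumerate}
\end{theorem}

Condition (a) holds for all domains with rectifiable boundary, in particular for all Lipschitz domains. It also holds for all John domains, such as the von Koch snowflake. The uniqueness in (b) is asserted in the full class $\W^{1,2}_{\rm loc}$.

Since the problem is conformally invariant, we take $\X$ to be the unit disk $\D$ from now on. We write $\T=\partial\D$ and integrate over $\T$ with respect to normalized arc length. The Poisson integral of $f$ is $P[f]$, and $P_\xi(z)=(1-\abs z^2)/\abs{\xi-z}^2$. Put
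\[
\hY=\{w\in\cY\colon d(w,w')<\infty\text{ for }w'\in\Y\},\qquad \varrho(w)=d(w_\circ,w),
\]
where $w_\circ\in\hY$ is any base point. The space $(\hY,d)$ is complete and CAT(0), so the harmonic maps of Korevaar and Schoen \cite{KS} are available; see \S\ref{sec:KS}. All our results rest on the next theorem.

\begin{theorem}[Characterization]\label{thm:char}
Let $h\colon\cD\to\cY$ be a continuous extension of a boundary map. Then $h$ is a monotone Hopf-harmonic if and only if $h|_\D$ is a harmonic map into $(\hY,d)$. In that case $h$ is locally Lipschitz in $\D$, and it is a harmonic diffeomorphism of $h^{-1}(\Y)$ onto $\Y$.
\end{theorem}

For individual data we can be more precise than Theorem~\ref{thm:main}. Call a boundary map $g$ \emph{integrable} if $\int_\T\varrho\circ g<\infty$. This does not depend on $w_\circ$.

\begin{theorem}[Existence]\label{thm:ex}
Let $\Y$ be any Jordan domain. Every integrable boundary map $g$ has a monotone Hopf-harmonic extension $\PP g$, and these extensions satisfy $d(\PP g,\PP g')\le P[d(g,g')]$ in $\D$.
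\end{theorem}

\begin{theorem}[Uniqueness]\label{thm:un}
Let $g$ be an integrable boundary map. If $\hY=\cY$, then $\PP g$ is its only monotone Hopf-harmonic extension. If $\hY\ne\cY$, then $g$ has uncountably many.
\end{theorem}

For deformations of finite energy, the ones relevant to elasticity, no condition on the target is needed.

\begin{theorem}[Finite energy]\label{thm:energy}
Let $\Y$ be any Jordan domain. A boundary map $g$ has at most one monotone Hopf-harmonic extension of finite energy. It has one if and only if it has some continuous extension $F\colon\cD\to\cY$ of class $\W^{1,2}(\D,\C)$. The Hopf-harmonic extension is then $\PP g$, and it is the unique minimizer of the energy among all such $F$, monotone or not.
\end{theorem}

Existence can fail too. Section~\ref{sec:example} exhibits a spiral domain for which every boundary map has either no monotone Hopf-harmonic extension or uncountably many, and both cases occur.

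The internal metric has recently appeared in the study of Sobolev homeomorphic extensions. Koski, Onninen and Xu \cite{KOX} showed that a boundary homeomorphism has a homeomorphic $\W^{1,2}$-extension exactly when it satisfies the Douglas condition with respect to $d$. Theorem~\ref{thm:energy} applies to all such data. Koskela, Li, Zhou and Zhu \cite{KLZZ} showed that it has a homeomorphic $\W^{1,1}$-extension exactly when it is integrable, and that this holds for all data exactly when the internal diameter is finite. Those papers do not concern \eqref{eq:HL}, and our proofs do not use them.

\emph{On the method.} The proof of minimality in \cite[Proposition 3.4]{IO} integrates along entire trajectories of the Hopf differential and needs finite energy. We replace it with a pointwise inequality, \eqref{eq:cal} below, which is local and admits non-monotone competitors. The auxiliary function in that inequality comes from the projection to the leaf space of the differential, an idea familiar from harmonic maps to trees \cite{Wo}. In the converse direction we adapt Kneser's level set argument, and then the combination of degree theory and trajectories from \cite{KKO}. For related monotonicity theorems see \cite{PS}.

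\section{Prerequisites}

Topological terms refer to the Euclidean topology unless they carry the prefix $d$. Convexity of subsets of $\hY$, and of functions on it, refers to $d$-geodesics. We use two standard facts without comment. Preimages of connected sets under monotone surjections of compact spaces are connected \cite{Wh}. A connected relatively open subset of $\cD$ meets $\D$ in a connected set.

\subsection{The internal metric}

Clearly $\abs{w-w'}\le d(w,w')$, and a path in $\hY$ has the same length in both metrics. By the Arzel\`a--Ascoli theorem, $d$ is lower semicontinuous on $\cY\times\cY$. It follows that $(\hY,d)$ is complete. We quote two results.
\begin{itemize}
\item The space $(\hY,d)$ is CAT(0) \cite{Bi}; see also \cite{BR}.
\item For every rectifiable path in $\cY$ and every $\varepsilon>0$ there is a path with the same endpoints that lies in $\Y$, except possibly for those endpoints, and is longer by at most $\varepsilon$ \cite[Lemma 5.3]{GR}.
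\end{itemize}
Thus $\Y$ is $d$-dense in $\hY$, the space $\hY$ is separable, and every locally $1$-Lipschitz function on $\Y$ extends to a $1$-Lipschitz function on $(\hY,d)$. For CAT(0) geometry we refer to \cite{BH}.

Our cross cuts of $\Y$ include their endpoints. A \emph{chord} is a straight cross cut. Let $p\in\partial\Y$ and let $E\subset\cY\setminus\{p\}$ be finite. As in the theory of prime ends, for all small $r$ some arc $c_r$ of the circle $\abs{w-p}=r$ is a cross cut that separates $p$ from $E$ in $\cY$. It lies in $\hY$ and has $d$-diameter at most $2\pi r$.

\begin{lemma}\label{lem:neck}
If $p\in\hY\cap\partial\Y$ and $E\cap\hY\neq\emptyset$, then $\sup_{c_r}d(\cdot,p)\to0$ as $r\to0$. Consequently, if any point $p\in\hY$ lies in the closure of a connected set $T\subset\cY$, then $\inf_T d(\cdot,p)=0$.
\end{lemma}

\begin{proof}
A geodesic from $p$ to a point of $E\cap\hY$ meets $c_r$. As $r\to0$, the intersection points tend to $p$ along this geodesic, which proves the first claim. The second is trivial if $p\in\Y$ or $p\in T$. Otherwise let $E$ consist of a point of $T$ and a point of $\Y$. Then $T$ meets every $c_r$.
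\end{proof}

\begin{lemma}\label{lem:convex}
Let a continuum $S\subset\cY$, possibly a point, lie in an open rectangle $R$. There are a $d$-closed convex set $C\subset\hY$ and an open set $U\supset S$ in $\C$ such that $\hY\cap U\subset C\subset\overline R$.
\end{lemma}

\begin{proof}
Since $\Y$ is a Jordan domain, each $p\in S$ is the center of a disk whose intersection with $\Y$ lies in a single component of $\Y\cap R$. This component is locally constant in $p$, so it is the same set $V$ for all $p\in S$. Let $U$ be the union of the disks and $C$ the $d$-closure of $V$. The inclusions are clear.

In a CAT(0) space, almost shortest paths stay near the geodesic. So $C$ is convex provided the internal distance of $V$ agrees with that of $\Y$. We obtain $V$ from $\Y$ in four steps. In each step a simply connected domain $W$ is replaced by a component $W'$ of its intersection with a half-plane, and $W'$ is again simply connected. Take a polygonal path in $W$ with endpoints in $W'$, transversal to the edge of the half-plane. If it leaves $W'$ through a segment $\sigma$ of that edge, it must return through $\sigma$, because $\sigma$ separates $W$. Replace each such excursion by a segment parallel to $\sigma$ just inside $W'$. The length grows by an arbitrarily small amount, so the step preserves internal distances.
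\end{proof}

\subsection{Harmonic maps into $\hY$}\label{sec:KS}

The Korevaar--Schoen energy density is the average of the squared speeds along lines in all directions \cite[\S\S1.8--1.9]{KS}. For maps into $\hY$ these speeds are the Euclidean ones. Up to normalization, the energy is therefore the usual integral $\int\abs{Dh}^2$. We call $h\colon\D\to\hY$ \emph{harmonic into $\hY$} if it is locally Lipschitz and, on every disk $B\Subset\D$, has least energy among maps in $\W^{1,2}(B,\hY)$ with the same trace.

For a complete CAT(0) target, the trace of any Sobolev map on a disk has a unique extension of least energy. This extension is locally Lipschitz, with constants controlled by its energy \cite[Theorems 2.2 and 2.4.6]{KS}. In particular this applies to Lipschitz boundary values.

Let $h,h'$ be the minimizers on $\D$ with traces $g,g'$, and let $\Phi$ be a convex Lipschitz function on $\hY\times\hY$. Then
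\begin{equation}\label{eq:compare}
\Phi(h,h')\le P[\Phi(g,g')].
\end{equation}
This is well known, see \cite{Fu}, and the proof is short. The map $(h,h',P[\Phi(g,g')])$ is a minimizer into $\hY\times\hY\times\R$ whose trace lies in the epigraph of $\Phi$. Projection onto this closed convex set does not increase the energy, so by uniqueness it does not change the map.

Applying \eqref{eq:compare} on small disks, we see that $d(h,h')$ and $\psi\circ h$ are subharmonic whenever $h,h'$ are local minimizers and $\psi$ is convex and Lipschitz. Taking $\Phi=d(\cdot,g(\zeta))$ shows that minimizers with Lipschitz trace are $d$-continuous up to the boundary.

The inequality $\Delta\,d(w,h)^2\ge2\abs{Dh}^2$ \cite[Chapter 10]{EF} shows that locally $d$-bounded families of harmonic maps have locally bounded energy, and hence are locally equi-Lipschitz. Together with \eqref{eq:compare} for $\Phi=d$, this implies that locally $d$-uniform limits of harmonic maps are harmonic.

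Lipschitz maps are dense in $\Lone(\T,\hY)$. By \eqref{eq:compare}, the solution operator therefore extends by continuity to all $g\in\Lone(\T,\hY)$. We denote it by $\PP$. The map $\PP g$ is harmonic into $\hY$, it is the minimizer when $g$ is a Sobolev trace, and
\begin{equation}\label{eq:poisson}
d(\PP g,\PP g')\le P[d(g,g')],\qquad \psi\circ\PP g\le P[\psi\circ g]
\end{equation}
for convex Lipschitz $\psi$. Integrable boundary maps belong to $\Lone(\T,\hY)$; they are measurable because $d$ is lower semicontinuous and $\hY$ is separable.

\subsection{Subharmonic functions}

Call a subharmonic function $v\ge0$ in $\D$ \emph{tame} if $v\le P[f]$ for some $f\in\Lone(\T)$. By Littlewood's theorem \cite{Li}, a tame function has radial limits $v^*$ almost everywhere. Its restrictions to the circles $\abs z=r$ are uniformly integrable, so
\begin{equation}\label{eq:tame}
v\le P[v^*].
\end{equation}

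\begin{lemma}\label{lem:two}
Let $v_k\ge0$ be subharmonic in $\D$, let $\xi\in\T$ and $A>0$. Suppose that for each $\varepsilon>0$ there is a nonnegative $f\in\Lone(\T)$ with
\[
v_k\le\min\{AP_\xi,\ \varepsilon P_\xi+P[f]\}+o(1)
\]
locally uniformly as $k\to\infty$. Then $v_k\to0$ locally uniformly.
\end{lemma}

\begin{proof}
The minimum is at most $\varepsilon P_\xi+\min\{AP_\xi,P[f]\}$. On the circles $\abs z=r$ the last term is uniformly integrable and tends to $0$ almost everywhere as $r\to1$, hence in $\Lone$. Bound $v_k$ by its Poisson integral over such a circle. Then let $k\to\infty$, $r\to1$ and $\varepsilon\to0$, in this order.
\end{proof}

\subsection{Holomorphic quadratic differentials}\label{sec:QD}

Let $h$ be a locally Lipschitz solution of \eqref{eq:HL} in $\D$ with $J_h\ge0$ and $\varphi=h_z\overline{h_{\bar z}}\not\equiv0$. Away from the zeros of $\varphi$ we use the \emph{natural coordinates} $x+iy=\int2\sqrt\varphi\dd z$. In these coordinates, almost everywhere,
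\begin{equation}\label{eq:natural}
\abs{h_x}^2=1+\abs{h_y}^2,\qquad\langle h_x,h_y\rangle=0,\qquad J_h=\abs{h_x}\abs{h_y}\ge\abs{h_y}.
\end{equation}
\emph{Vertical} arcs are those along which $x$ is constant. By \eqref{eq:natural}, in any open set where $J_h=0$ almost everywhere, $h$ is constant on vertical arcs; this is \cite[Lemma 2.6]{IO}. We need two facts from \cite[\S\S14, 15, 24]{St}. Neither requires $\varphi$ to be integrable.
\begin{enumerate}[(Q1)]
\item The noncritical vertical trajectories cover a dense subset of $\D$. Each is a simple arc that tends to $\T$ in both directions, and so divides $\D$ into two domains.
\item If $z,z'$ lie in a square $Q$ of a natural coordinate, with sides parallel to the axes, then $\int_\Gamma\abs{\mathrm dx}\ge\abs{x(z)-x(z')}$ for every piecewise smooth path $\Gamma$ in $\D$ from $z$ to $z'$.
\end{enumerate}
The reason for (Q2) is that a vertical trajectory crosses $Q$ at most once, so $\Gamma$ meets every noncritical one that passes between $z$ and $z'$.

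We also use the degree formula. Let $h$ be continuous on $\overline U$ and locally Lipschitz in the bounded open set $U$. Let $\kappa$ be a bounded Borel function that vanishes almost everywhere on $h(\partial U)$. If the left side converges absolutely, then
\begin{equation}\label{eq:degree}
\int_U\kappa(h)J_h=\int_\C\kappa(w)\deg(h,U,w)\dd w.
\end{equation}
Finally, if $h$ takes values in $\cY$ and is differentiable at $z$ with $J_h(z)\ne0$, then its image covers a neighborhood of $h(z)$. Hence
\begin{equation}\label{eq:Jzero}
J_h=0\quad\text{almost everywhere on }h^{-1}(\partial\Y).
\end{equation}

\section{Proof of Theorem~\ref{thm:char}}

\subsection{Setting and notation}

Let $h\colon\cD\to\cY$ be a continuous extension of a boundary map $g$. Then $\deg(h,\D,w)=1$ for $w\in\Y$, so $h$ is onto. The set $\G=h^{-1}(\Y)$ is open in $\D$, and $h\colon\G\to\Y$ is proper. We write $\varphi=h_z\overline{h_{\bar z}}$.

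In \S\S\ref{sec:lip}--\ref{sec:cal} we assume that $h$ is a monotone Hopf-harmonic. The converse occupies \S\S\ref{sec:ph}--\ref{sec:mono}.

\subsection{Lipschitz regularity}\label{sec:lip}

First, $J_h\ge0$ almost everywhere. Indeed, at almost every point $z_0$ the blow-ups of $h$ converge in $\W^{1,2}$ to the differential, so a subsequence converges uniformly on some circle. If $J_h(z_0)<0$, we obtain a small disk $B\ni z_0$ such that $w=h(z_0)\notin h(\partial B)$ and $\deg(h,B,w)=-1$. Then $w\in\Y$, and the connected fiber over $w$ lies in $B$. This gives $\deg(h,B,w)=\deg(h,\D,w)=1$, a contradiction.

By \cite[Theorem 1.3]{IKO}, a $\W^{1,2}$-map with nonnegative Jacobian and bounded H\"older continuous Hopf product is locally Lipschitz. Thus $h$ is locally Lipschitz in $\D$. It maps segments to rectifiable paths in $\cY$, so it is also a locally Lipschitz map into $(\hY,d)$.

If $\varphi\equiv0$, then $J_h\ge0$ forces $h$ to be holomorphic. It then minimizes the energy locally even among $\C$-valued maps, and we are done. Assume from now on that $\varphi\not\equiv0$.

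\subsection{A Lipschitz function on the target}

Fix a point where $\varphi\ne0$ and a small closed square $Q$ centered there, as in (Q2). Let $f(z)$ be the infimum of $\int_\Gamma\abs{\mathrm dx}$ over paths $\Gamma$ from the left side of $Q$ to $z$. Then $f$ is locally Lipschitz in $\D$ and constant on vertical arcs, and $\abs{f_x}\le1$ in natural coordinates. By (Q2), $f=x+\text{const}$ in $Q$.

\begin{lemma}\label{lem:factor}
There is a $1$-Lipschitz function $\lambda$ on $(\hY,d)$ such that $f=\lambda\circ h$ in $\D$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Call a segment $\sigma\subset\Y$ \emph{good} if the oscillation of $f$ on $h^{-1}(\sigma)$ is at most the length of $\sigma$. We claim that every segment in $\Y$ has good translates arbitrarily close to it.

After a rotation, the segment is the bottom side of a thin rectangle $R=[a,b]\times[c,c']\subset\Y$. Let $v=\operatorname{Im}h$. In natural coordinates the Jacobian of the map $(f,v)$ is $f_xv_y$. By \eqref{eq:natural}, its modulus is at most $J_h$. The area formula and \eqref{eq:degree} give
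\[
\big|(f,v)(h^{-1}(R))\big|\le\int_{h^{-1}(R)}J_h=(b-a)(c'-c).
\]
The slice of this image at height $t$ is $f\big(h^{-1}([a,b]\times\{t\})\big)$, which is an interval because $h$ is monotone. Some slice has length at most $b-a$, and the claim follows.

\emph{Step 2.} Let $w\in\Y$ and let $s>0$ be small. Take the four segments of length $4s$ that are parallel to the axes and centered at $w\pm s$ and $w\pm is$, and replace them with nearby good translates. They enclose an open rectangle $R'\ni w$, and $f$ has oscillation at most $16s$ on $h^{-1}(\partial R')$.

The open set $h^{-1}(R')$ is relatively compact in $\D$. By (Q1), every noncritical vertical trajectory that meets it also meets $h^{-1}(\partial R')$. Since $f$ is continuous and constant on trajectories, its oscillation on $h^{-1}(R')$ is at most $16s$ as well.

Letting $s\to0$, we conclude that $f=\lambda\circ h$ on $\G$ for a continuous function $\lambda$ on $\Y$. By Step 1 and continuity, $\lambda$ is locally $1$-Lipschitz. It therefore extends to a $1$-Lipschitz function on $(\hY,d)$. As $h$ is $d$-continuous in $\D$, we have $f=\lambda\circ h$ on $\overline\G\cap\D$.

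\emph{Step 3.} In $W=\D\setminus\overline\G$ the Jacobian vanishes by \eqref{eq:Jzero}. So both $f$ and $h$ are constant on vertical arcs in $W$. Let $z\in W$ lie on a noncritical trajectory $\gamma$. If $\gamma$ meets $\overline\G$, we follow it from $z$ to the first such point and obtain $f(z)=\lambda(h(z))$.

Otherwise $h$ equals a constant $w$ on all of $\gamma$. The set $\D\cap h^{-1}(\cY\setminus\{w\})$ is connected and misses $\gamma$. Hence $h\equiv w$ on one of the two domains into which $\gamma$ divides $\D$. This contradicts $\varphi\not\equiv0$.

Thus $f=\lambda\circ h$ on a dense subset of $W$, and hence everywhere.
\end{proof}

\subsection{Monotone Hopf-harmonics are local minimizers}\label{sec:cal}

We work in the natural coordinate of $Q$, on a closed disk $B\subset Q$. Put $\kappa=(1-\abs{\nabla\lambda}^2)^{1/2}$ at the points of $\Y$ where $\lambda$ is differentiable, and $\kappa=0$ elsewhere in $\C$. We claim that every locally Lipschitz map $H$ into $\hY$ satisfies
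\begin{equation}\label{eq:cal}
\abs{DH}^2\ \ge\ 2\,(\lambda\circ H)_x+2\,\kappa(H)\,J_H-1\qquad\text{almost everywhere.}
\end{equation}

Suppose first that $H(z)$ is a point of $\Y$ where $\lambda$ is differentiable. Rotate the target so that $\nabla\lambda=(\mu,0)$ there, and write $H_x=(a_1,a_2)$, $H_y=(b_1,b_2)$. Since $\mu^2+\kappa^2=1$, the difference of the two sides of \eqref{eq:cal} equals
\[
(\mu a_1-1)^2+(b_2-\kappa a_1)^2+(a_2^2+b_1^2+2\kappa a_2b_1)\ge0.
\]
At the remaining points $\kappa(H)=0$, and \eqref{eq:cal} follows from the bound $\abs{(\lambda\circ H)_x}\le\abs{H_x}$, which holds almost everywhere.

For $H=h$ equality holds almost everywhere in $B$. Indeed, $\lambda\circ h=x+\text{const}$ there. Where $J_h=0$, both sides equal $1$ by \eqref{eq:natural}. At almost every point where $J_h>0$, the value of $h$ is a point of $\Y$ at which $\lambda$ is differentiable. The chain rule and \eqref{eq:natural} then give $\nabla\lambda=h_x/\abs{h_x}^2$ and $\kappa=\abs{h_y}/\abs{h_x}$. Both sides of \eqref{eq:cal} equal $1+2\abs{h_y}^2$.

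Now let $H$ be the minimizer on $B$ with the Lipschitz boundary values $h|_{\partial B}$. The integral over $B$ of the right side of \eqref{eq:cal} is the same for $H$ and for $h$. For the first term this follows by integrating in $x$. For the second it follows from \eqref{eq:degree}, since $h(\partial B)$ has measure zero. Consequently $\int_B\abs{Dh}^2\le\int_B\abs{DH}^2$. So $h$ is a minimizer near every point where $\varphi\ne0$.

Finally, let $B\Subset\D$ be any disk, and let $H$ again be the minimizer with boundary values $h|_{\partial B}$. The function $d(h,H)$ is continuous on $\overline B$ and vanishes on $\partial B$. It is subharmonic off the finitely many zeros of $\varphi$, and these are removable. Hence $h=H$, and $h$ is harmonic into $\hY$.

\subsection{Partial harmonicity}\label{sec:ph}

Assume now, conversely, that $h|_\D$ is harmonic into $\hY$. Inner variations are admissible, so $h$ solves \eqref{eq:HL}. Outer variations are admissible in $\G$, so $h$ is harmonic there in the usual sense.

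\begin{lemma}\label{lem:side}
If $\sigma$ is a chord and $K$ is a component of $\cY\setminus\sigma$, then $h^{-1}(K)$ is connected.
\end{lemma}

\begin{proof}
The set $h^{-1}(K)\cap\T$ is the preimage under $g$ of an arc, so it is connected. Suppose that $h^{-1}(K)$ has a component $\Omega$ disjoint from $\T$. Then $\Omega$ is open and $h(\partial\Omega)\subset\sigma$. Apply Lemma~\ref{lem:convex} to $\sigma$ and an open rectangle $R\supset\sigma$. The subharmonic function $d(h,C)$ vanishes at all points of $\Omega$ near $\partial\Omega$, hence throughout $\Omega$. Thus $h(\Omega)\subset\overline R$. Since $R$ is arbitrary, $h(\Omega)\subset\sigma$, which is absurd.
\end{proof}

Suppose that $J_h(z_0)=0$ at a point $z_0\in\G$. Then there is a nonconstant real affine function $L$ such that $L\circ h$ and its gradient vanish at $z_0$. We claim that $L\circ h\equiv0$ near $z_0$.

If not, four short arcs issue from $z_0$ on which $L\circ h$ has the signs $+,-,+,-$ in cyclic order. Let $\sigma$ be the chord through $h(z_0)$ on which $L=0$, and let $K^\pm$ be its two sides. By Lemma~\ref{lem:side}, the two positive arcs can be completed to a Jordan curve in $(h^{-1}(K^+)\cap\D)\cup\{z_0\}$. This curve separates the two negative arcs, although both lie in the connected set $h^{-1}(K^-)$. The claim follows.

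Each component of $\G$ is therefore of one of two kinds. Either $h$ maps it into a line, or $J_h$ has no zeros in it. In the second case we call the component \emph{regular}. On a regular component $h$ is a proper local diffeomorphism into the simply connected domain $\Y$, hence a diffeomorphism onto $\Y$.

There is at most one regular component. To see this, choose three exposed points of the convex hull of $\cY$. Lines close to the corresponding support lines contain short chords near these points. The chords cut off three sides $K_1,K_2,K_3$ with disjoint closures, and $\Y_0=\Y\setminus\bigcup\overline{K_j}$ is a domain. Suppose that $\G_1\neq\G_2$ are regular. Each of the domains
\[
\G_1\cap h^{-1}(\Y_0),\qquad\G_2\cap h^{-1}(\Y_0),\qquad\C\setminus\cD
\]
is adjacent, along a smooth arc, to each of the three domains $h^{-1}(K_j)\cap\D$. The six domains are pairwise disjoint. This embeds the bipartite graph $K_{3,3}$ in the plane, which is impossible.

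The other components have images of measure zero, and $h$ has degree one over $\Y$. So there is exactly one regular component $\G_1$, and $J_h>0$ on it. Together with \eqref{eq:Jzero}, this gives $J_h\ge0$ almost everywhere in $\D$.

\subsection{Monotonicity}\label{sec:mono}

The remaining argument follows the idea of \cite{KKO}. We claim that for every open $U\Subset\D$,
\begin{equation}\label{eq:posdeg}
\deg(h,U,w)\ge1\qquad\text{if }w\in h(U)\setminus h(\partial U).
\end{equation}
Let $\Delta$ be a disk about $w$ that misses $h(\partial U)$, and put $U'=U\cap h^{-1}(\Delta)$. If \eqref{eq:posdeg} fails, then $J_h=0$ almost everywhere in $U'$, by \eqref{eq:degree}. When $\varphi\equiv0$ this is impossible, as $h$ is then holomorphic and nonconstant. When $\varphi\not\equiv0$, the map $h$ is constant on vertical arcs in $U'$. Since $h(\partial U')$ misses $\Delta$, a trajectory that meets $U'$ can never leave it. This contradicts (Q1).

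Suppose that a fiber $h^{-1}(w)$ is the union of two disjoint nonempty compact sets. If $w\in\Y$, then \eqref{eq:posdeg}, applied to disjoint neighborhoods of the two sets, gives $\deg(h,\D,w)\ge2$. This is false. If $w\in\partial\Y$, one of the two sets misses the connected set $g^{-1}(w)$, and so lies in $\D$. By \eqref{eq:posdeg}, the image of $h$ contains a neighborhood of $w$. This is false too.

Hence $h$ is monotone. Every fiber over $\Y$ contains an isolated point, the one in $\G_1$, so it is a singleton. Thus $\G=\G_1$, and Theorem~\ref{thm:char} is proved. \qed

\section{Existence and uniqueness}

\subsection{Existence, proof of Theorem~\ref{thm:ex}}

By Theorem~\ref{thm:char} and \eqref{eq:poisson}, it suffices to show that $\PP g$ attains the values $g$ continuously in the Euclidean sense. This is the case $g_k=g$ of the next lemma. The general case is needed in Section~\ref{sec:infinite}.

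\begin{lemma}\label{lem:bdry}
Let $g$ be an integrable boundary map and let $\xi\in\T$. Let $g_k\in\Lone(\T,\hY)$ agree with $g$ outside arcs $J_k$ that shrink to $\xi$. Assume that
\[
\sup_{J_k}\abs{g_k-g(\xi)}\to0\qquad\text{and}\qquad\sup_k\int_\T\varrho\circ g_k<\infty.
\]
Then, for each $\zeta\in\T$, we have $\abs{\PP g_k(z)-g(\zeta)}\to0$ as $(z,k)\to(\zeta,\infty)$. In particular, if the maps $\PP g_k$ converge locally uniformly, then they converge uniformly in $\D$ in the Euclidean metric, and the limit extends continuously by $g$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:convex} to $S=\{g(\zeta)\}$ and a small square $R$. For large $k$ the functions $d(g_k,C)$ vanish almost everywhere on a fixed neighborhood of $\zeta$, and their integrals are bounded. Hence $d(\PP g_k,C)\le P[d(g_k,C)]$ tends to $0$ as $z\to\zeta$, uniformly for large $k$. Since $C\subset\overline R$ and $R$ is arbitrarily small, the lemma follows.
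\end{proof}

\subsection{Uniqueness}

Let $h$ be any monotone Hopf-harmonic extension of a boundary map $g$. By Theorem~\ref{thm:char}, the function $u=\varrho\circ h$ is continuous and subharmonic in $\D$. Lemma~\ref{lem:neck}, applied to the images of the end segments of a radius, gives
\begin{equation}\label{eq:liminf}
\liminf_{r\to1}d\big(h(r\xi),g(\xi)\big)=0\qquad\text{whenever }g(\xi)\in\hY.
\end{equation}

\begin{lemma}\label{lem:tame}
If $u$ is tame, then $g$ is integrable and $h=\PP g$.
\end{lemma}

\begin{proof}
Lower semicontinuity gives $\varrho\circ g\le u^*$, so $g$ is integrable. For each $w$ in a countable $d$-dense subset of $\hY$, the function $d(w,h)$ is tame. For almost every $\xi$ all these functions have radial limits, and by \eqref{eq:liminf} the limits are $d(w,g(\xi))$. Letting $w$ approach $g(\xi)$, we see that $d(h(r\xi),g(\xi))\to0$.

The same holds for $\PP g$, because $\varrho\circ\PP g\le P[\varrho\circ g]$. So the tame function $d(h,\PP g)$ has radial limits zero almost everywhere. It vanishes by \eqref{eq:tame}.
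\end{proof}

The first half of Theorem~\ref{thm:un} now follows from the next proposition.

\begin{proposition}\label{pro:konig}
If $g$ is integrable and $\hY=\cY$, then $u$ is tame.
\end{proposition}

\begin{proof}
For $n=0,1,2,\dots$, call the components $\Omega$ of $\{u>n\}$ the components of \emph{level} $n$. Let $v_\Omega$ equal $u-n$ in $\Omega$ and $0$ elsewhere. This function is subharmonic.

Suppose that $v_\Omega$ is tame. Then $v_\Omega^*\le\varrho\circ g$ by \eqref{eq:liminf}. Moreover, if $v_\Omega^*(\xi)>0$, the radius to $\xi$ eventually stays in $\Omega$. So at any one level, at most one of the functions $v^*_\Omega$ is positive at a given $\xi$. By \eqref{eq:tame}, the sum of all tame functions $v_\Omega$ of one level is at most $P[\varrho\circ g]$.

Suppose that $u$ is not tame. Since $u$ is the sum of the functions $v_\Omega$ of level $0$, one of these is not tame. If $\Omega$ has level $n$, then
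\[
v_\Omega\le1+\sum v_{\Omega'},
\]
where the sum runs over the components $\Omega'\subset\Omega$ of level $n+1$. So if $v_\Omega$ is not tame, neither is some $v_{\Omega'}$. We obtain nested components $\Omega_0\supset\Omega_1\supset\cdots$ of levels $0,1,\dots$

The closures of the connected sets $h(\Omega_n)$ have a common point $p\in\cY=\hY$. Since $\varrho>n$ on $h(\Omega_n)$, Lemma~\ref{lem:neck} gives $\varrho(p)\ge n$ for every $n$. This is a contradiction.
\end{proof}

\subsection{Finite energy, proof of Theorem~\ref{thm:energy}}

Suppose that $h$ has finite energy. Since $\abs{\nabla u}\le\abs{Dh}$, the subharmonic function $u$ belongs to $\W^{1,2}(\D)$. It is then bounded by the Poisson integral of its trace, so it is tame. Lemma~\ref{lem:tame} gives $h=\PP g$, which proves uniqueness.

Next let $F$ be as in the theorem. It is absolutely continuous on almost every circle $\abs z=r$, and on almost every radius away from the origin and up to $\T$. One such radius meets the nonempty open set $F^{-1}(\Y)$. It follows that $F$ takes values in $\hY$ almost everywhere. On almost every line, $F$ is then absolutely continuous with respect to $d$, with its Euclidean speed.

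Thus all the functions $d(w,F)$, $w\in\hY$, have gradients bounded by $\abs{DF}$. By \cite{Re}, this means that $F\in\W^{1,2}(\D,\hY)$. Almost every radius has an image of finite length near $\T$, so the trace of $F$ is $g$. Therefore $g$ is integrable, and $\PP g$ is the unique minimizer with this trace. By Theorem~\ref{thm:ex}, it is a monotone Hopf-harmonic extension of $g$. \qed

\section{Targets of infinite internal diameter}\label{sec:infinite}

Uniqueness fails for two different reasons, according to whether or not some boundary point lies at infinite distance. In this section $o(1)$ denotes a function that tends to $0$ locally uniformly in $\D$.

\subsection{A point at infinite distance}

We prove the second half of Theorem~\ref{thm:un}. Let $g$ be integrable, put $F=P[\varrho\circ g]$, and let $p=g(\xi)\notin\hY$.

First we construct a geodesic ray. Take circular cross cuts $c_k$ of radii $r_k\to0$ that separate $p$ from $w_\circ$. By lower semicontinuity, $\min_{c_k}\varrho\to\infty$. Let $\gamma_k$ be a unit speed geodesic from $w_\circ$ to a point of $c_k$. For fixed $k$ and large $l$, the geodesic $\gamma_l$ meets $c_k$. Convexity of the metric then gives
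\[
d(\gamma_k(t),\gamma_l(t))\le4\pi r_k\qquad\text{for }t\le\min_{c_k}\varrho.
\]
So the $\gamma_l$ converge to a geodesic ray $\gamma$ that meets every $c_k$. Choose $a_k=\gamma(R_k)\in c_k$. Then $R_k\to\infty$ and $\abs{a_k-p}\to0$.

The Busemann function $\beta(w)=\lim_{R\to\infty}\big(d(w,\gamma(R))-R\big)$ is convex and $1$-Lipschitz. It satisfies $\abs\beta\le\varrho$ and $\beta(a_k)=-R_k$. Letting $R\to\infty$ in the CAT(0) inequality for the triangle $w,w_\circ,\gamma(R)$, we get
\begin{equation}\label{eq:buse}
d(w,\gamma(t))^2\le\varrho(w)^2+2t\beta(w)+t^2,\qquad t\ge0.
\end{equation}

Fix $m>0$. Let $g_k$ equal $a_k$ on the arc of measure $m/R_k$ centered at $\xi$, and equal $g$ elsewhere. Put $h_k=\PP g_k$ and $t=t(z)=mP_\xi(z)$. By \eqref{eq:poisson},
\begin{equation}\label{eq:mass}
\varrho\circ h_k\le F+t+o(1),\qquad\beta\circ h_k\le F-t+o(1).
\end{equation}
Inserting this in \eqref{eq:buse} yields $d(h_k,\gamma(t))^2\le4tF+F^2+o(1)$. Hence, for every $\varepsilon>0$,
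\[
d(h_k,h_l)\le2\varepsilon t+2(1+1/\varepsilon)F+o(1)\qquad\text{as }k,l\to\infty.
\]
We also have $d(h_k,h_l)\le P[d(g_k,g_l)]\le2t+o(1)$. By Lemma~\ref{lem:two}, the maps $h_k$ converge locally $d$-uniformly to a harmonic map $h^{(m)}$.

By Lemma~\ref{lem:bdry} and Theorem~\ref{thm:char}, the map $h^{(m)}$ is a monotone Hopf-harmonic extension of $g$. From \eqref{eq:mass} and $\varrho\ge-\beta$ we obtain
\[
\abs{\varrho\circ h^{(m)}-mP_\xi}\le F.
\]
As $F$ is the Poisson integral of an $\Lone$-function, $F(r\xi)/P_\xi(r\xi)\to0$ when $r\to1$. So different values of $m$ give different extensions. This completes the proof of Theorem~\ref{thm:un}. \qed

\subsection{Cancelling spikes}

Let $\Psi\colon\D\to\Y$ be conformal, and let $g_0$ be its boundary homeomorphism. It is integrable, because
\[
d(\Psi(0),g_0(\xi))\le\int_0^1\abs{\Psi'(r\xi)}\dd r
\]
and $\Psi'$ is square integrable.

\begin{proposition}\label{pro:spikes}
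If $\hY=\cY$ and the internal diameter of $\Y$ is infinite, then some boundary homeomorphism has two monotone Hopf-harmonic extensions.
\end{proposition}

The idea is to insert into $g_0$ a sequence of equally strong spikes that pull in opposite directions. Neighboring spikes cancel, and they can be grouped into pairs in two ways.

\begin{proof}
\emph{Step 1: Spikes.} Identify $\T$ with $\R/\mathbb Z$ through $t\mapsto e^{2\pi it}$. Every point of $\Y$ is joined to $\partial\Y$ by a segment of bounded length, so $\varrho$ is unbounded on $\partial\Y$. By compactness, after a rotation and possibly a reflection of both planes, $\varrho\circ g_0$ is unbounded on every interval $(0,\theta)$. By lower semicontinuity it is essentially unbounded there. Take $p=g_0(0)$ as the base point $w_\circ$, and set
\[
L=\int_\T\varrho\circ g_0,\qquad M=3L+3,\qquad\eta(\theta)=\theta+\int_0^\theta\varrho\circ g_0.
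\]

For $0<\theta<1/2$, a \emph{$\theta$-spike} consists of intervals $I\subset J=[\alpha,\theta]$ with $\alpha>0$, a point $a\in g_0(J)$ called its \emph{tip}, and a homeomorphism $\tilde g\colon J\to g_0(J)$ that agrees with $g_0$ at the endpoints. We require that
\begin{equation}\label{eq:spike}
\abs I\,\varrho(a)=M,\qquad\int_Id(\tilde g,a)+\int_{J\setminus I}\varrho\circ\tilde g\le\eta(\theta).
\end{equation}
To \emph{insert} the spike is to replace $g_0$ by $\tilde g$ on $J$.

Spikes exist for every $\theta$. Choose a Lebesgue point $\alpha\in(0,\theta/2)$ of $g_0\in\Lone(\T,\hY)$ such that $a=g_0(\alpha)$ satisfies $M/\varrho(a)<\theta/2$. Let $I=[\alpha,\alpha+M/\varrho(a)]$. Let $\tau$ be the increasing homeomorphism of $J$ that is affine on $I$ and on $J\setminus I$ and maps $I$ onto $[\alpha,\alpha+\delta]$. For small $\delta$, the map $\tilde g=g_0\circ\tau$ satisfies \eqref{eq:spike}.

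\emph{Step 2: Separated tips.} For $a\in\hY$, the function $\beta_a=d(\cdot,a)-\varrho(a)$ is convex and $1$-Lipschitz, and $\abs{\beta_a}\le\varrho$. Call $a$ and $a'$ \emph{separated} if they lie on different sides of a cross cut $c$ on which $\varrho\le1$. By Lemma~\ref{lem:neck}, any $a\ne p$ is separated from all points sufficiently near $p$. For separated points we have
\begin{equation}\label{eq:sep}
\varrho\le\max\{\beta_a,\beta_{a'}\}+2.
\end{equation}
Indeed, given $w$, the geodesic from $w$ to one of the two points, say $a$, meets $c$. Hence $d(w,a)\ge\varrho(w)+\varrho(a)-2$.

\emph{Step 3: A pair of spikes is negligible.} Let $g$ be an integrable boundary homeomorphism that equals $g_0$ on some interval $[0,\theta_*]$. Let $g'$ arise from $g$ by inserting two spikes with disjoint intervals in $(0,\theta]$ and with separated tips $a,a'$. We claim that, as $\theta\to0$, for any choice of such spikes,
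\begin{equation}\label{eq:pair}
d(\PP g',\PP g)=o(1)\qquad\text{and}\qquad\sup_{\cD}\abs{\PP g'-\PP g}\to0.
\end{equation}

Put $F=P[\varrho\circ g]$, and let $P_1$ be the Poisson kernel at the point $1\in\T$, which corresponds to $t=0$. Consider $P[\beta_a\circ g']$. By \eqref{eq:spike}, the spike with tip $a$ contributes at most $-MP_1+o(1)$. The other spike contributes at most $MP_1+o(1)$, and the rest of $\T$ at most $F$. So \eqref{eq:poisson} gives $\beta_a\circ\PP g'\le F+o(1)$. The same bound holds for $a'$. By \eqref{eq:sep},
\[
d(\PP g',\PP g)\le\varrho\circ\PP g'+\varrho\circ\PP g\le2F+2+o(1).
\]
On the other hand, $d(\PP g',\PP g)\le P[d(g',g)]\le2MP_1+o(1)$. Lemma~\ref{lem:two} now gives the first statement of \eqref{eq:pair}, and Lemma~\ref{lem:bdry} gives the second.

\emph{Step 4: The construction.} We insert $\theta_n$-spikes on intervals $[\alpha_n,\theta_n]$, with tips $a_n$, one after another. Let $g_n$ be the homeomorphism with the first $n$ spikes, and put $h_n=\PP g_n$. Given $g_{n-1}$, choose $\theta_n<2^{-n}$ so small that the following hold.
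\begin{itemize}
\item If $n\ge2$, then $\theta_n<\alpha_{n-1}$, and every point of $g_0([0,\theta_n])$ is separated from $a_{n-1}$.
\item For $g=g_{n-1}$ and every pair of spikes in $(0,\theta_n]$ as in Step 3, we have $\abs{\PP g'-\PP g}\le2^{-n}$ on $\cD$, and $d(\PP g',\PP g)\le2^{-n}$ for $\abs z\le1-1/n$.
\end{itemize}
The second condition applies to $g'=g_{n+1}$. Hence the sequences $h_{2n}$ and $h_{2n+1}$ converge uniformly on $\cD$ and locally $d$-uniformly in $\D$. Call the limits $h$ and $H$. Both are harmonic into $\hY$, and both extend the homeomorphism $\lim g_n$. By Theorem~\ref{thm:char}, both are monotone Hopf-harmonics.

It remains to distinguish them. We have $\varrho(h_0(0))\le L$. By \eqref{eq:poisson} and \eqref{eq:spike},
\[
\varrho(h_1(0))\ge-\beta_{a_1}(h_1(0))\ge-\int_\T\beta_{a_1}\circ g_1\ge M-L-\eta(\theta_1)\ge M-2L-1.
\]
Also $d(h(0),h_0(0))+d(H(0),h_1(0))\le\sum_{n\ge1}2^{-n}=1$. Therefore
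\[
d(h(0),H(0))\ge M-3L-2=1.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

If (a) holds, then $\varrho$ is bounded on $\cY$ by lower semicontinuity. So $\hY=\cY$ and every boundary map is integrable. Theorems~\ref{thm:ex} and~\ref{thm:un} give (b), and (b) trivially implies (c).

Suppose that (a) fails. If $\hY\ne\cY$, the homeomorphism $g_0$ violates (c), by Theorem~\ref{thm:un}. If $\hY=\cY$, then (c) fails by Proposition~\ref{pro:spikes}. \qed

\section{An example}\label{sec:example}

For a target with a single long spiral, solvability can be decided for all data.

\begin{example}
Let
\[
\Y=\Big\{se^{it}\colon t>1,\ \frac1{t+\pi}<s<\frac1t\Big\}.
\]
A boundary map onto $\partial\Y$ has uncountably many monotone Hopf-harmonic extensions if it is integrable, and none otherwise. Both cases occur among homeomorphisms.
\end{example}

\begin{proof}
The segments $S_t=\{se^{it}\colon1/(t+\pi)\le s\le1/t\}$, $t\ge1$, have length less than $1$ and fill $\cY\setminus\{0\}$. Choose $w_\circ\in S_1$. On $S_t$ we have $\varrho\ge\int_1^t(\tau+\pi)^{-1}\dd\tau$. Hence $\varrho(w)\to\infty$ as $w\to0$, and $\hY=\cY\setminus\{0\}$. The assertion about integrable data follows from Theorem~\ref{thm:un}.

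Let $h$ be a monotone Hopf-harmonic extension of $g$, and let $r<1$. The compact set $h(r\T)$ avoids $0$. Choose $a\in S_T$ with $T$ so large that every $w\in h(r\T)$ lies on some $S_t$ with $t<T$. The geodesic from $w_\circ$ to $a$ meets that segment, so $\varrho(a)\ge\varrho(w)+d(w,a)-2$. In other words, the convex function $\beta_a=d(\cdot,a)-\varrho(a)$ satisfies $\beta_a\le2-\varrho$ on $h(r\T)$. Since $\beta_a\circ h$ is subharmonic,
\[
-\varrho(h(0))\le\beta_a(h(0))\le2-\int_\T\varrho(h(r\xi)).
\]
Fatou's lemma and lower semicontinuity give $\int_\T\varrho\circ g\le\varrho(h(0))+2$. So $g$ is integrable.

The conformal boundary values are integrable. For a homeomorphism that is not, identify $\T$ with $\R/\mathbb Z$ and parametrize $\partial\Y$ so that $g(0)=0$ and $\varrho\circ g\ge2^n$ on $(0,2^{-n}]$ for all $n\ge2$.
\end{proof}

In general, integrability is not necessary for existence: by Theorem~\ref{thm:un}, the homeomorphism built in Proposition~\ref{pro:spikes} is not integrable. For such data we have no general criterion. In particular, Theorem~\ref{thm:main} does not settle the following problem, in which uniqueness is given up.

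\begin{question}
Is there a Jordan domain of infinite internal diameter for which every boundary map has at least one monotone Hopf-harmonic extension?
\end{question}

\end{document}
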